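\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage{parskip}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Uw}{\mathcal{U}^w}
\newcommand{\Cpl}{\mathcal{C}(\mu_X,\mu_Y)}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\disu}{\mathrm{dis}^{\mathrm{ult}}}
\newcommand{\ugw}[1]{u_{\mathrm{GW},#1}}
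\newcommand{\usturm}[1]{u_{\mathrm{GW},#1}^{\mathrm{sturm}}}
\newcommand{\dgw}[1]{d_{\mathrm{GW},#1}}
\newcommand{\dsturm}[1]{d_{\mathrm{GW},#1}^{\mathrm{sturm}}}

\begin{document}

\title[Equivalence of the ultrametric Gromov-Wasserstein distances]{A short proof of the equivalence of the ultrametric Gromov-Wasserstein distances}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
M\'emoli, Munk, Wan and Weitkamp introduced two Gromov-Wasserstein distances of order $p$ between compact ultrametric measure spaces, one defined by embeddings and one by the distortion of couplings. They proved that the two induce the same topology for $p<\infty$, and that for $p=\infty$ both equal the first level at which the weighted quotients of the spaces are isomorphic. We give a short, self-contained proof of these results. The main step is to average a three-point inequality over a ball. It replaces the construction of nets and matched balls in the original proof, and it gives a stronger estimate.
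\end{abstract}

\section{Introduction}

Many data sets come with distances and weights but without preferred coordinates. Such an object is modelled by a \emph{metric measure space} $\X=(X,d_X,\mu_X)$, which for us is a compact metric space with a fully supported Borel probability measure. We write $\X\cong_w\Y$ if there is a measure preserving isometry of $X$ onto $Y$, and we denote by $\Cpl$ the set of couplings of $\mu_X$ and $\mu_Y$.

There are two standard ways to compare such spaces. Sturm's distance $\dsturm{p}$ \cite{Sturm06} places both in a common metric space $Z$ and measures the Wasserstein distance
\[
d^Z_{\mathrm W,p}(\alpha,\beta)\coloneqq\inf_{\gamma\in\mathcal C(\alpha,\beta)}\norm{d_Z}_{L^p(\gamma)}
\]
between the two measures there. M\'emoli's distance $\dgw{p}$ \cite{Mem11} uses no ambient space. It is half the infimum over $\mu\in\Cpl$ of the $L^p(\mu\otimes\mu)$-norm of $|d_X(x,x')-d_Y(y,y')|$. The first definition is better suited to geometry and the second to computation, so it is useful to know how they are related.

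Hierarchical data, such as dendrograms \cite{CM10}, lead to \emph{ultrametrics}. These are metrics that satisfy $u(x,x'')\le u(x,x')\vee u(x',x'')$, where $\vee$ denotes the maximum. Let $\Uw$ be the collection of metric measure spaces $\X=(X,u_X,\mu_X)$ in which $u_X$ is an ultrametric. M\'emoli, Munk, Wan and Weitkamp \cite{MMWW} adapted both distances to $\Uw$. For $p\in[1,\infty]$ they set
\[
\usturm{p}(\X,\Y)\coloneqq\inf_{Z,\phi,\psi}d^Z_{\mathrm W,p}(\phi_\#\mu_X,\psi_\#\mu_Y),
\]
where $\phi$ and $\psi$ embed $X$ and $Y$ isometrically in an \emph{ultrametric} space $(Z,u_Z)$. For the second distance, let $\Lambda_\infty(a,b)\coloneqq a\vee b$ if $a\ne b$, and let $\Lambda_\infty(a,a)\coloneqq0$. Throughout, we write points of $X\times Y$ as $w=(x,y)$, $w'=(x',y')$ and $w''=(x'',y'')$, and we put
\[
\Gamma(w,w')\coloneqq\Lambda_\infty\big(u_X(x,x'),u_Y(y,y')\big).
\]
This is a bounded symmetric Borel function. Let $\disu_p(\mu)\coloneqq\norm{\Gamma}_{L^p(\mu\otimes\mu)}$ for $p<\infty$, and let $\disu_\infty(\mu)$ be the supremum of $\Gamma$ on $\supp\mu\times\supp\mu$. Then
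\[
\ugw{p}(\X,\Y)\coloneqq\inf_{\mu\in\Cpl}\disu_p(\mu).
\]

The central results of \cite{MMWW} describe the relation between these two distances. They involve the weighted quotient $\X_t$, which collapses each closed ball of radius $t$ to a point (see Section \ref{sec:quotients}). They also involve the \emph{modulus of mass distribution} \cite{GPW}
\begin{equation}\label{eq:modulus}
v_\delta(\X)\coloneqq\inf\big\{\eps>0\,\big|\,\mu_X\big(\{x:\mu_X(B^\circ_\eps(x))\le\delta\}\big)\le\eps\big\},
\end{equation}
where $B^\circ_\eps(x)$ is the open ball.

\begin{theorem}[{\cite[Theorems 3.13, 3.18, 3.21 and 3.24]{MMWW}}]\label{thm:main}
Let $\X,\Y\in\Uw$.
\begin{enumerate}
\item Let $p\in[1,\infty)$. Then $\ugw{p}(\X,\Y)\le2^{1/p}\,\usturm{p}(\X,\Y)$. Conversely, if $\delta\in(0,\frac12)$ and $\ugw{p}(\X,\Y)<\delta^5$, then
\[
\usturm{p}(\X,\Y)\le\big(4\min(v_\delta(\X),v_\delta(\Y))+\delta\big)^{1/p}\big(2\max(\diam X,\diam Y)+54\big).
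\]
The distances $\ugw{p}$ and $\usturm{p}$ induce the same topology on $\Uw$.
\item $\usturm{\infty}(\X,\Y)=\ugw{\infty}(\X,\Y)=\min\{t\ge0\,|\,\X_t\cong_w\Y_t\}$.
\end{enumerate}
\end{theorem}

The purpose of this paper is to give a simpler proof of Theorem \ref{thm:main}.

\subsection{The proposed approach}

The difficult direction is to build an ambient space from a coupling whose distortion is small only on average. The proof in \cite{MMWW} does this by discretizing. It takes a net of heavy balls in $X$, supplied by \cite[Claim 10.1]{Mem11}, and finds a partner in $Y$ for each ball. It then shows that the centers are matched with small distortion, joins matched centers by links of one common length, and bounds the mass that was left out.

We instead join \emph{every} $x$ to \emph{every} $y$, by a link whose length $r(x,y)$ depends on the pair. The links create no shortcut in $X$ or $Y$ as long as $\Gamma(w,w')\le r(w)\vee r(w')$. For $p=\infty$ a constant $r$ suffices. For $p<\infty$ there is an explicit choice, namely
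\begin{equation}\label{eq:gauge}
r(w)^p\coloneqq\rho_\delta(x)^p+\frac2\delta\int_{X\times Y}\Gamma(w,w'')^p\,\mu(dw''),
\end{equation}
where $\rho_\delta(x)$ is the radius of the smallest closed ball about $x$ of mass at least $\delta$. One average over that ball shows that \eqref{eq:gauge} is admissible. Integrating \eqref{eq:gauge} then gives
\begin{equation}\label{eq:main}
\usturm{p}(\X,\Y)^p\le\int_X\rho_\delta^p\,d\mu_X+\frac2\delta\,\ugw{p}(\X,\Y)^p.
\end{equation}
No net, matching or exceptional set is needed to prove this inequality.

\subsection{Overview of our results}\phantom{a}

\textbf{Section \ref{sec:prelim}.} We record two elementary facts about ultrametrics, and we define the weighted quotients and the radius $\rho_\delta$.

\textbf{Section \ref{sec:distances}.} We express $\usturm{p}$ as an infimum over the functions $r$ above. The inequality $\ugw{p}\le2^{1/p}\usturm{p}$ and the identity $\ugw{\infty}=\usturm{\infty}$ are immediate consequences. We then prove \eqref{eq:main} and deduce Theorem \ref{thm:main}(1), with a weaker hypothesis and better constants. The quotient formula completes Theorem \ref{thm:main}(2). Beyond basic measure theory, the only tool is the weak compactness of $\Cpl$, which enters only in the quotient formula.

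\textbf{Section \ref{sec:conclusion}.} We note that the same argument compares $\dsturm{p}$ and $\dgw{p}$ on arbitrary compact metric measure spaces.

\subsection{Related work}

Theorem \ref{thm:main} is due to the authors of \cite{MMWW}, whose results we cite by their numbers in the arXiv version. What we contribute is the choice \eqref{eq:gauge}, the estimate \eqref{eq:main} and the shorter proof.

\subsubsection*{Comparing the distances: the metric geometry perspective}
The proof of the topological equivalence in \cite{MMWW} is adapted from that of \cite[Proposition 5.3]{Mem11}, which draws on Greven, Pfaffelhuber and Winter \cite{GPW}. We know of no other proof in the ultrametric setting. Later work places $\ugw{p}$ in larger families of distortion distances \cite{Arya,BMNN}. The non-ultrametric comparison is also treated by Sturm \cite[Section 2]{Sturm12}.

Gluing two spaces along a relation with links of constant length is classical \cite[Theorem 7.3.25]{BBI}, and it gives $\dgw{\infty}=\dsturm{\infty}$ in \cite{Mem11}. Ultrametric gluings appear in \cite{Zar} and \cite{MMWW}. Lemma \ref{lem:glue}(2) is the same construction with variable lengths, and Lemma \ref{lem:glue}(1) is observed in \cite{MMWW}. For $p=\infty$, gluing directly lets us omit the formula for the $\infty$-Wasserstein distance on ultrametric spaces, which \cite{MMWW} derives from Strassen's theorem and uses to prove $\ugw{\infty}=\usturm{\infty}$. The quotient formula has a Gromov-Hausdorff precursor due to M\'emoli, Smith and Wan \cite{MSW}. For that formula we use the same two constructions as \cite{MMWW}, but we treat all $t\ge0$ together and do not need the fact that $\dgw{p}$ separates non-isomorphic spaces.

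\subsubsection*{Dominating a kernel: the analytic perspective}
Vershik, Zatitskiy and Petrov \cite{VZP} measure a function of two variables by the least $L^1$-norm of a semimetric that dominates it, and they relate this \emph{m-norm} to the $L^1$-norm on admissible metrics. The associated distance between metric measure spaces is discussed alongside the embedding distance in \cite[Section 2.3.3]{VVZ}. Proposition \ref{prop:rep} is an ultrametric relative of this point of view. Bounding a two-point quantity by one-point functions through averages over balls is familiar from Haj\l asz's approach to Sobolev spaces \cite{Haj}. The radius $\rho_\delta$ is, up to a convention on strict inequality, the function from which Chazal, Cohen-Steiner and M\'erigot \cite{CCM} build their distance to a measure.

\section{Preliminaries}\label{sec:prelim}

\subsection{Ultrametric spaces and weighted quotients}\label{sec:quotients}

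We use two facts about truncation at a level $t\ge0$. First, for $a,b\ge0$,
\begin{equation}\label{eq:trunc}
\Lambda_\infty(a,b)\le t\quad\Longleftrightarrow\quad a\vee t=b\vee t,
\end{equation}
since each side says that $a=b$ or $a,b\le t$. Second, the strong triangle inequality shows that in any ultrametric space
\begin{equation}\label{eq:move}
u(x,x'')\le t\quad\Longrightarrow\quad u(x,x')\vee t=u(x'',x')\vee t.
\end{equation}

Let $\X\in\Uw$, and let $[x]_t$ be the closed ball of radius $t$ about $x$. These balls form a partition $X_t$ of $X$. For $t>0$ they are open, so $X_t$ is finite and each block has positive mass. By \eqref{eq:move}, we obtain an ultrametric $u_{X_t}$ on $X_t$ by setting $u_{X_t}([x]_t,[x']_t)\coloneqq u_X(x,x')$ for distinct blocks. The \emph{weighted quotient} $\X_t$ is the space $(X_t,u_{X_t})$ together with the pushforward of $\mu_X$ under the $1$-Lipschitz map $x\mapsto[x]_t$. In particular, $\X_0\cong_w\X$.

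\subsection{The mass of small balls}\label{sec:radius}

For $\delta\in(0,1]$ and $x\in X$, let
\[
\rho_\delta(x)\coloneqq\min\{t\ge0\,|\,\mu_X([x]_t)\ge\delta\}\le\diam X.
\]
The minimum exists because $t\mapsto\mu_X([x]_t)$ is non-decreasing and right-continuous. The function $\rho_\delta$ is $1$-Lipschitz by the triangle inequality. Since $\mu_X$ has full support, $\rho_\delta\to0$ pointwise as $\delta\to0$. Dominated convergence therefore gives
\begin{equation}\label{eq:rho}
\lim_{\delta\to0}\int_X\rho_\delta^p\,d\mu_X=0\qquad(1\le p<\infty).
\end{equation}

\section{Ultrametric Gromov-Wasserstein distances}\label{sec:distances}

In this section we fix $\X,\Y\in\Uw$ and prove Theorem \ref{thm:main}.

\subsection{An alternative representation of \texorpdfstring{$\usturm{p}$}{Sturm's ultrametric distance}}

We first remove the ambient space from the definition of $\usturm{p}$.

\begin{definition}[Gauge]
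A \emph{gauge} on a non-empty set $S\subseteq X\times Y$ is a function $r:S\to[0,\infty)$ such that
\[
\Gamma(w,w')\le r(w)\vee r(w')\qquad\text{for all }w,w'\in S.
\]
\end{definition}

\begin{lemma}\label{lem:glue}
\begin{enumerate}
\item If $\phi$ and $\psi$ embed $X$ and $Y$ isometrically in an ultrametric space $Z$, then $(x,y)\mapsto u_Z(\phi(x),\psi(y))$ is a continuous gauge on $X\times Y$.
\item For every gauge $r$ on a set $S$, there are such embeddings with $u_Z(\phi(x),\psi(y))\le r(x,y)$ for all $(x,y)\in S$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $t\coloneqq u_Z(\phi(x),\psi(y))\vee u_Z(\phi(x'),\psi(y'))$. Two applications of \eqref{eq:move} in $Z$ give $u_X(x,x')\vee t=u_Y(y,y')\vee t$. Hence $\Gamma(w,w')\le t$ by \eqref{eq:trunc}.

(2) Extend $u_X$ and $u_Y$ to a symmetric function $u$ on $X\sqcup Y$ by
\[
u(x,y)\coloneqq\inf_{(a,b)\in S}\big(u_X(x,a)\vee r(a,b)\vee u_Y(b,y)\big).
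\]
Then $u\le r$ on $S$. By symmetry, it suffices to check the strong triangle inequality on triples $x,x'\in X$, $y\in Y$. The inequality $u(x,y)\le u_X(x,x')\vee u(x',y)$ is clear. For $(a,b),(a',b')\in S$, the gauge property gives $u_X(a,a')\le r(a,b)\vee u_Y(b,b')\vee r(a',b')$, and so
\[
u_X(x,x')\le\big(u_X(x,a)\vee r(a,b)\vee u_Y(b,y)\big)\vee\big(u_X(x',a')\vee r(a',b')\vee u_Y(b',y)\big).
\]
Taking infima yields $u_X(x,x')\le u(x,y)\vee u(x',y)$. We obtain $Z$ from $X\sqcup Y$ by identifying points at distance zero.
\end{proof}

\begin{proposition}\label{prop:rep}
For every $p\in[1,\infty]$,
\[
\usturm{p}(\X,\Y)=\inf\big\{\norm{r}_{L^p(\mu)}\,\big|\,\mu\in\Cpl,\ r\text{ is a Borel gauge on }\supp\mu\big\}.
\]
The infimum is unchanged if $r$ ranges only over continuous gauges on $X\times Y$.
\end{proposition}

\begin{proof}
The couplings of $\phi_\#\mu_X$ and $\psi_\#\mu_Y$ are exactly the measures $(\phi\times\psi)_\#\mu$ with $\mu\in\Cpl$. Thus $\usturm{p}(\X,\Y)$ is the infimum of the $L^p(\mu)$-norms of the functions $u_Z(\phi(x),\psi(y))$. By Lemma \ref{lem:glue}, each of these functions is a continuous gauge on $X\times Y$, and each gauge on $\supp\mu$ dominates one of them there.
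\end{proof}

\subsection{The relation between \texorpdfstring{$\ugw{p}$ and $\usturm{p}$}{the two distances}}

\subsubsection{Lipschitz relation}

\begin{corollary}\label{cor:lip}
We have $\ugw{p}\le2^{1/p}\,\usturm{p}$ for $p\in[1,\infty)$, and $\ugw{\infty}=\usturm{\infty}$.
\end{corollary}

\begin{proof}
Let $\mu\in\Cpl$, and let $r$ be a continuous gauge on $X\times Y$. Integrating $\Gamma(w,w')^p\le r(w)^p+r(w')^p$ gives $\disu_p(\mu)\le2^{1/p}\norm{r}_{L^p(\mu)}$. Also, $\disu_\infty(\mu)\le\max_{\supp\mu}r=\norm{r}_{L^\infty(\mu)}$. Conversely, the constant $\disu_\infty(\mu)$ is a gauge on $\supp\mu$. Now apply Proposition \ref{prop:rep}.
\end{proof}

\subsubsection{Topological equivalence}

The next lemma bounds the distortion of one pair of points by the distortion of two pairs that involve a third point. We are then free to average over the third point.

\begin{lemma}[Three-point inequality]\label{lem:three}
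For all $w,w',w''\in X\times Y$,
\[
\Gamma(w,w')\le u_X(x,x'')\vee\Gamma(w,w'')\vee\Gamma(w',w'').
\]
\end{lemma}

\begin{proof}
Let $t$ be the right-hand side. Since $u_X(x,x'')\le t$ and $\Gamma(w,w'')\le t$, we have $u_Y(y,y'')\le t$ by \eqref{eq:trunc}. Using \eqref{eq:move}, then $\Gamma(w',w'')\le t$, and then \eqref{eq:move} again, we get
\[
u_X(x,x')\vee t=u_X(x'',x')\vee t=u_Y(y'',y')\vee t=u_Y(y,y')\vee t.
\]
By \eqref{eq:trunc}, this means that $\Gamma(w,w')\le t$.
\end{proof}

\begin{theorem}\label{thm:reverse}
For all $p\in[1,\infty)$ and $\delta\in(0,1]$,
\[
\usturm{p}(\X,\Y)^p\le\int_X\rho_\delta^p\,d\mu_X+\frac2\delta\,\ugw{p}(\X,\Y)^p.
\]
\end{theorem}

\begin{proof}
Fix $\mu\in\Cpl$. Put $e(w)\coloneqq\int\Gamma(w,w'')^p\,\mu(dw'')$, and define the Borel function $r\ge0$ by $r(w)^p\coloneqq\rho_\delta(x)^p+2e(w)/\delta$. We claim that $r$ is a gauge on $X\times Y$.

Take two points $w,w'$, labelled so that $e(w')\le e(w)$. The set $B\coloneqq[x]_{\rho_\delta(x)}\times Y$ has $\mu(B)\ge\delta$. For every $w''\in B$, Lemma \ref{lem:three} gives
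\[
\Gamma(w,w')^p\le\rho_\delta(x)^p+\Gamma(w,w'')^p+\Gamma(w',w'')^p.
\]
Averaging over $w''\in B$ with respect to $\mu$, we obtain
\[
\Gamma(w,w')^p\le\rho_\delta(x)^p+\frac{e(w)+e(w')}{\delta}\le r(w)^p,
\]
which proves the claim. By Proposition \ref{prop:rep},
\[
\usturm{p}(\X,\Y)^p\le\int r^p\,d\mu=\int_X\rho_\delta^p\,d\mu_X+\frac2\delta\,\disu_p(\mu)^p.
\]
It remains to take the infimum over $\mu$.
\end{proof}

\begin{corollary}\label{cor:topology}
For $p\in[1,\infty)$, the distances $\ugw{p}$ and $\usturm{p}$ induce the same topology on $\Uw$.
\end{corollary}

\begin{proof}
Given $\X$ and $\eps>0$, use \eqref{eq:rho} to choose $\delta$ with $\int\rho_\delta^p\,d\mu_X<\eps^p/2$. By Theorem \ref{thm:reverse}, every $\Y$ with $\ugw{p}(\X,\Y)^p<\delta\eps^p/4$ satisfies $\usturm{p}(\X,\Y)<\eps$. Corollary \ref{cor:lip} gives the other direction.
\end{proof}

To recover the estimate in Theorem \ref{thm:main}(1), we only have to compare $\rho_\delta$ with $v_\delta$.

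\begin{corollary}\label{cor:modulus}
Let $p\in[1,\infty)$ and $\delta\in(0,1]$. If $\ugw{p}(\X,\Y)^p\le\delta^2/2$, then
\[
\usturm{p}(\X,\Y)\le\big(\min(v_\delta(\X),v_\delta(\Y))+\delta\big)^{1/p}\big(1+\max(\diam X,\diam Y)\big).
\]
\end{corollary}

\begin{proof}
By symmetry we may assume that $v\coloneqq v_\delta(\X)\le v_\delta(\Y)$. Note that $v\le1$. Let $D\coloneqq\diam X$. If $\eps$ belongs to the set in \eqref{eq:modulus}, then $\rho_\delta\le\eps$ outside a set of mass at most $\eps$, so $\int\rho_\delta^p\,d\mu_X\le\eps^p+\eps D^p$. Taking the infimum over these $\eps$ gives $\int\rho_\delta^p\,d\mu_X\le v(1+D^p)$. By Theorem \ref{thm:reverse},
\[
\usturm{p}(\X,\Y)^p\le v(1+D^p)+\delta\le(v+\delta)(1+D)^p.\qedhere
\]
\end{proof}

If $\delta<\frac12$ and $\ugw{p}(\X,\Y)<\delta^5$, then $\ugw{p}(\X,\Y)^p<\delta^5<\delta^2/2$. Hence Corollaries \ref{cor:lip}, \ref{cor:topology} and \ref{cor:modulus} prove Theorem \ref{thm:main}(1).

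\begin{remark}[Finite spaces]
Suppose that $X$ is finite, and let $m\coloneqq\min_x\mu_X(\{x\})$. Then $\rho_m=0$, so for \emph{every} $\Y\in\Uw$ and every $p<\infty$,
\[
\tfrac12\,\ugw{p}(\X,\Y)^p\le\usturm{p}(\X,\Y)^p\le\tfrac2m\,\ugw{p}(\X,\Y)^p.
\]
\end{remark}

\begin{example}[The coefficient $2/\delta$ is optimal up to a factor of $2$]
As in \cite[Example 3.20]{MMWW}, let $X$ and $Y$ have $n$ and $2n$ points, with all non-zero distances equal to $1$ and with uniform measures. Split each point of $X$ evenly between two points of $Y$, using disjoint pairs. On the support of this coupling, $\Gamma$ is non-zero only when $x=x'$ and $y\neq y'$. Hence $\ugw{p}(\X,\Y)^p\le\frac1{2n}$. In an ambient ultrametric space, each $x$ is at distance less than $1$ from at most one $y$. So at least half of $\mu_Y$ travels a distance of at least $1$, and $\usturm{p}(\X,\Y)^p\ge\frac12$. For $\delta=1/n$ we have $\rho_\delta=0$, and the coefficient in Theorem \ref{thm:reverse} cannot be smaller than $n=1/\delta$.
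\end{example}

\subsection{An alternative representation of \texorpdfstring{$\ugw{\infty}$}{the distance of order infinity}}

Together with Corollary \ref{cor:lip}, the following statement proves Theorem \ref{thm:main}(2). Its proof is in Appendix \ref{app:quotient}.

\begin{theorem}\label{thm:quotient}
We have $\ugw{\infty}(\X,\Y)=\min\{t\ge0\,|\,\X_t\cong_w\Y_t\}$.
\end{theorem}

\begin{remark}
For finite spaces, the quotients change only at values taken by $u_X$ or $u_Y$, and each test $\X_t\cong_w\Y_t$ is an isomorphism test for labelled rooted trees \cite{AHU}. This gives the polynomial time algorithm of \cite{MMWW}.
\end{remark}

\begin{remark}
None of the arguments uses the metric axioms for $\ugw{p}$ or $\usturm{p}$. For completeness, we derive them in Appendix \ref{app:metric}.
\end{remark}

\section{Concluding remarks}\label{sec:conclusion}

The averaging argument does not depend on the strong triangle inequality. Define $\rho_\delta$ by closed balls as before. Replacing maxima by sums then gives the following counterpart of \cite[Proposition 5.3]{Mem11}, which we prove in Appendix \ref{app:general}.

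\begin{proposition}\label{prop:general}
For all compact metric measure spaces $\X,\Y$, all $p\in[1,\infty)$ and all $\delta\in(0,1]$,
\[
\dsturm{p}(\X,\Y)\le\norm{\rho_\delta}_{L^p(\mu_X)}+2\,\delta^{-1/p}\,\dgw{p}(\X,\Y).
\]
\end{proposition}

We have not determined the best constant in Theorem \ref{thm:reverse}. By the example above, it lies between $1$ and $2$.

\begin{thebibliography}{99}

\bibitem{AHU} A.~V. Aho, J.~E. Hopcroft and J.~D. Ullman. \emph{The Design and Analysis of Computer Algorithms}. Addison-Wesley, 1974.

\bibitem{Arya} S.~Arya, A.~Auddy, R.~Edmonds, S.~Lim, F.~M\'emoli and D.~Packer. The Gromov-Wasserstein distance between spheres. arXiv:2306.10586.

\bibitem{BMNN} M.~Bauer, F.~M\'emoli, T.~Needham and M.~Nishino. The $Z$-Gromov-Wasserstein distance. \emph{J. Mach. Learn. Res.} 26, 2025. arXiv:2408.08233.

\bibitem{BBI} D.~Burago, Y.~Burago and S.~Ivanov. \emph{A Course in Metric Geometry}. American Mathematical Society, 2001.

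\bibitem{CM10} G.~Carlsson and F.~M\'emoli. Characterization, stability and convergence of hierarchical clustering methods. \emph{J. Mach. Learn. Res.} 11:1425--1470, 2010.

\bibitem{CCM} F.~Chazal, D.~Cohen-Steiner and Q.~M\'erigot. Geometric inference for probability measures. \emph{Found. Comput. Math.} 11:733--751, 2011.

\bibitem{GPW} A.~Greven, P.~Pfaffelhuber and A.~Winter. Convergence in distribution of random metric measure spaces ($\Lambda$-coalescent measure trees). \emph{Probab. Theory Related Fields} 145:285--322, 2009.

\bibitem{Haj} P.~Haj\l asz. Sobolev spaces on an arbitrary metric space. \emph{Potential Anal.} 5:403--415, 1996.

\bibitem{Mem11} F.~M\'emoli. Gromov-Wasserstein distances and the metric approach to object matching. \emph{Found. Comput. Math.} 11:417--487, 2011.

\bibitem{MMWW} F.~M\'emoli, A.~Munk, Z.~Wan and C.~Weitkamp. The ultrametric Gromov-Wasserstein distance. \emph{Discrete Comput. Geom.} 70:1378--1450, 2023. arXiv:2101.05756.

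\bibitem{MSW} F.~M\'emoli, Z.~Smith and Z.~Wan. The Gromov-Hausdorff distance between ultrametric spaces: its structure and computation. arXiv:2110.03136.

\bibitem{Sturm06} K.-T. Sturm. On the geometry of metric measure spaces. \emph{Acta Math.} 196:65--131, 2006.

\bibitem{Sturm12} K.-T. Sturm. The space of spaces: curvature bounds and gradient flows on the space of metric measure spaces. arXiv:1208.0434.

\bibitem{VVZ} A.~M. Vershik, G.~A. Veprev and P.~B. Zatitskii. Dynamics of metrics in measure spaces and scaling entropy. arXiv:2311.14550.

\bibitem{VZP} A.~M. Vershik, P.~B. Zatitskiy and F.~V. Petrov. Geometry and dynamics of admissible metrics in measure spaces. arXiv:1205.1174.

\bibitem{Vil} C.~Villani. \emph{Topics in Optimal Transportation}. American Mathematical Society, 2003.

\bibitem{Zar} I.~Zarichnyi. Gromov-Hausdorff ultrametric. arXiv:math/0511437.

\end{thebibliography}

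\appendix

\section{Missing details from Section \ref{sec:distances}}

\subsection{Proof of Theorem \ref{thm:quotient}}\label{app:quotient}

Let $t\coloneqq\ugw{\infty}(\X,\Y)$. We first show that $\X_t\cong_w\Y_t$. The functional
\[
F_t(\mu)\coloneqq\iint\big|\big(u_X(x,x')\vee t\big)-\big(u_Y(y,y')\vee t\big)\big|\,\mu(dw)\,\mu(dw')
\]
has a continuous integrand, so it attains its minimum on the weakly compact set $\Cpl$. Since $F_t(\mu)\le\disu_\infty(\mu)-t$ for every coupling $\mu$, this minimum is $0$. Let $\mu$ be a minimizer. The integrand vanishes on $\supp\mu\times\supp\mu$, which means that
\[
u_{X_t}([x]_t,[x']_t)=u_{Y_t}([y]_t,[y']_t)\qquad\text{for all }w,w'\in\supp\mu.
\]
The two projections of $\supp\mu$ are compact and have full measure, so they equal $X$ and $Y$. Hence the rule $f([x]_t)\coloneqq[y]_t$ for $(x,y)\in\supp\mu$ defines an isometry of $X_t$ onto $Y_t$. It preserves the measures because $f([x]_t)=[y]_t$ holds $\mu$-almost everywhere.

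Conversely, let $f:\X_s\to\Y_s$ be an isomorphism for some $s\ge0$. The set $G\coloneqq\{(x,y)\,|\,f([x]_s)=[y]_s\}$ is closed, and $\Gamma\le s$ on $G\times G$ by \eqref{eq:trunc}. It carries a coupling, namely $(\mathrm{id},f)_\#\mu_X$ if $s=0$, and
\[
\sum_{B\in X_s}\frac{\mu_X|_B\otimes\mu_Y|_{f(B)}}{\mu_X(B)}
\]
if $s>0$. Therefore $t\le s$.\qed

\subsection{The metric axioms}\label{app:metric}

We recover the fact from \cite{MMWW} that both distances are $p$-metrics on the isomorphism classes in $\Uw$. This means that their $p$-th powers are metrics if $p<\infty$, and that they are ultrametrics if $p=\infty$.

Both are symmetric and vanish on isomorphic pairs. If either one vanishes, then $\ugw{p}(\X,\Y)=0$ by Corollary \ref{cor:lip}. Since $F_0\le\disu_p$, the minimum of $F_0$ is then $0$, and the argument in Appendix \ref{app:quotient} gives $\X\cong_w\Y$.

Now take $\X_1,\X_2,\X_3\in\Uw$ and couplings $\mu_{12}$ and $\mu_{23}$ of consecutive spaces. By the gluing lemma \cite[Lemma 7.6]{Vil}, they are marginals of one probability measure on $X_1\times X_2\times X_3$. Let $\mu_{13}$ be its marginal on $X_1\times X_3$. By \eqref{eq:trunc}, the corresponding distortion functions satisfy $\Gamma_{13}\le\Gamma_{12}\vee\Gamma_{23}$. Hence $\disu_p(\mu_{13})^p\le\disu_p(\mu_{12})^p+\disu_p(\mu_{23})^p$. Moreover, if $r_{12}$ and $r_{23}$ are continuous gauges on $X_1\times X_2$ and $X_2\times X_3$, then
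\[
r_{13}(x_1,x_3)\coloneqq\min_{x_2\in X_2}\big(r_{12}(x_1,x_2)\vee r_{23}(x_2,x_3)\big)
\]
is a continuous gauge on $X_1\times X_3$, and $\int r_{13}^p\,d\mu_{13}\le\int r_{12}^p\,d\mu_{12}+\int r_{23}^p\,d\mu_{23}$. Taking infima and using Proposition \ref{prop:rep} gives both triangle inequalities. For $p=\infty$, replace integrals by suprema over supports, and sums by maxima.

\section{Missing details from Section \ref{sec:conclusion}}\label{app:general}

\begin{proof}[Proof of Proposition \ref{prop:general}]
Fix $\mu\in\Cpl$. Let $\Gamma^1(w,w')\coloneqq|d_X(x,x')-d_Y(y,y')|$ and $E(w)\coloneqq\norm{\Gamma^1(w,\cdot)}_{L^p(\mu)}$. By the triangle inequality,
\begin{align*}
\Gamma^1(w,w')&\le d_X(x,x'')+d_Y(y,y'')+\Gamma^1(w',w'')\\
&\le2\,d_X(x,x'')+\Gamma^1(w,w'')+\Gamma^1(w',w'').
\end{align*}
Label $w,w'$ so that $\rho_\delta(x)\le\rho_\delta(x')$. Average over the set of $w''$ with $d_X(x,x'')\le\rho_\delta(x)$, which has mass at least $\delta$, and apply H\"older's inequality. This gives
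\[
\Gamma^1(w,w')\le r(w)+r(w'),\qquad\text{where }r(w)\coloneqq\rho_\delta(x)+\delta^{-1/p}E(w).
\]
The proof of Lemma \ref{lem:glue}(2), with sums in place of maxima, shows that
\[
d(x,y)\coloneqq\inf_{(a,b)\in X\times Y}\big(d_X(x,a)+r(a,b)+d_Y(b,y)\big)
\]
extends $d_X$ and $d_Y$ to a pseudometric on $X\sqcup Y$ with $d\le r$ on $X\times Y$. Hence
\[
\dsturm{p}(\X,\Y)\le\norm{r}_{L^p(\mu)}\le\norm{\rho_\delta}_{L^p(\mu_X)}+\delta^{-1/p}\norm{\Gamma^1}_{L^p(\mu\otimes\mu)}.
\]
Taking the infimum over $\mu$ finishes the proof.
\end{proof}

\end{document}
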